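\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb,parskip}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}

\newcommand{\sym}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Mc}{\mathcal M}
\newcommand{\Jc}{\mathcal J}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\mm}{\mathfrak m}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title{Unboundedness of the bulk spectrum\\ of the quadratic large sieve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
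We consider the singular values $\sigma_1\ge\sigma_2\ge\cdots$ of the matrix of Jacobi symbols $\sym mn$, with $m,n\le M$ odd and square-free. We prove that
$M\log\log(M/r)\ll\sigma_r^2\ll M\log(M/r)$ uniformly for $r\le cM$. Thus a positive proportion of the singular values exceed any prescribed multiple of $\sqrt M$, and every limiting spectral distribution has unbounded support. In particular, the matrix follows neither the Marchenko--Pastur law nor the law of any model with independent signs, and the factor $M^\varepsilon$ in Heath-Brown's inequality cannot be removed by imposing $o(M)$ linear conditions on the coefficients. The proof interprets the functional equation of quadratic $L$-functions as an approximate anticommutation relation.
\end{abstract}

\section{Introduction}

The quadratic large sieve matrix $J_M$ is the matrix of Jacobi symbols $\sym mn$, with rows and columns indexed by the odd square-free integers up to $M$. Its singular values $\sigma_1\ge\sigma_2\ge\cdots$ measure how far the real characters of conductor at most $M$ are from being orthogonal on an interval of length $M$. Their natural scale is $\sqrt M$, since $\sum_r\sigma_r^2\asymp M^2$. The inequality of Heath-Brown \cite{HB}, which underlies much of the work on quadratic twists of $L$-functions, says that $\sigma_1^2\ll_\varepsilon M^{1+\varepsilon}$.

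The study of the whole spectrum of a large sieve matrix goes back to Ramar\'e \cite{Ra}. For the classical large sieve over Farey fractions, he conjectured that in the critical range the eigenvalues have a non-degenerate limiting distribution. This was proved by Boca and Radziwi\l\l\ \cite{BR}, and their limit law has compact support. For some other arithmetic matrices the limit is the Marchenko--Pastur law of random matrix theory; see Jiang, Liu and Xi \cite{JLX} for matrices of Kloosterman sums.

Here we take up the corresponding question for real characters: does the bulk of the spectrum of $J_M$ behave like that of a random sign matrix? Let $\mm_M$ be the probability measure giving equal weight to the numbers $\sigma_r/\sqrt M$. If the nonzero entries of $J_M$ are replaced by independent random signs, the norm is $O(\sqrt M)$ with probability tending to $1$. The random model therefore predicts a compactly supported limit. For the inequality, this would mean that the factor $M^\varepsilon$ is needed only because of $o(M)$ exceptional sequences. We have not seen this prediction recorded as a conjecture, nor any result deciding it.

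Previous work concerns the largest singular value. Jiang, Lau and Tang \cite{JLT} recently proved that the block $M\le m<2M$, $N\le n<2N$ has squared norm at most $25(M+N)$, so each dyadic block does have a bounded normalized spectrum. They deduce $\sigma_1^2\ll M\log M$, and announce for a later paper that $\sigma_1^2\asymp M\sqrt{\log M}$. We have not seen the proof of that announcement and do not use it. For cubic and quartic symbols, an exceptionally large top singular value was found by Dunn and Radziwi\l\l\ \cite{DR} (in the cubic case, under GRH) and by de Faveri, Dunn and Hoffstein \cite{DDH}. A lower bound for $\sigma_1$, or for any $o(M)$ singular values, has no bearing on the limit points of $\mm_M$.

We show that the prediction is false. Theorem~\ref{thm:main} gives an absolute constant $c>0$ such that
\begin{equation}\label{eq:intro}
M\log\log(M/r)\ll\sigma_r^2\ll M\log(M/r)\qquad(1\le r\le cM).
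\end{equation}
The new assertion is the lower bound, and its point is that it remains valid when $r$ is a fixed proportion of $M$. It follows that every limit point $\mm$ of the measures $\mm_M$ satisfies
\[
\exp\bigl(-e^{C\lambda^2}\bigr)\le\mm\bigl([\lambda,\infty)\bigr)\le Ce^{-c\lambda^2}\qquad(\lambda\ge1),
\]
so it has finite moments of all orders and unbounded support (Corollary~\ref{cor:limit}).

The proof uses the matrices
\[
T[g](m,n)=\sym mn\frac{g(\log (m/n))}{\sqrt m}.
\]
An entry of $T[f]T[g]$ is a character sum over square-free integers, with Dirichlet series essentially $L(s,\chi)/\zeta(2s)$. This quotient is approximately odd about $s=1/2$, and its functional equation interchanges $f$ and $g$. For slowly varying $f$ and $g$ we obtain $T[f]T[g]\approx-T[g]T[f]$ (Proposition~\ref{prop:anti}). In a product of $k$ such matrices any factor can then be moved to the left. This writes one vector as a combination of real characters in $k$ ways, with disjoint ranges of conductors, and averaging these representations produces a singular value of size $\sqrt{kM}$. To get a positive proportion of such singular values, all the variables must stay within a bounded factor of $M$. No estimate may therefore lose even a logarithm of $M$.

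The exchange of two factors is an approximate, square-free form of a simple reflection for the quadratic Weyl group multiple Dirichlet series of type $A$ \cite{CG}. Locally, such reflections were interpreted as exchange relations for operators on a Fock space by Brubaker, Buciumas, Bump and Gustafsson \cite{BBBG}. Our main technical tool is a positive semidefinite kernel, together with an identity for it, both due to Jiang, Lau and Tang \cite{JLT}. We include their proofs in Section~\ref{sec:prelim}.

We do not prove the full analogue of Ramar\'e's conjecture, and we do not expect the lower bound in \eqref{eq:intro} to be sharp.

\noindent\textbf{Problem.} Show that the measures $\mm_M$ converge, and decide whether $\sigma_r^2\asymp M\sqrt{\log(M/r)}$ for all $r\le cM$.

\section{Preliminaries}\label{sec:prelim}

Let $\Oc$ be the set of odd square-free positive integers, and let $\Sc=\{n\in\Oc\mid n\equiv1\bmod 8\}$. By reciprocity, $\sym mn=\sym nm$ for $m\in\Oc$ and $n\in\Sc$. A function on $\Oc$ is identified with a diagonal matrix. For $B\in\Oc$ we write $P_B$ for the indicator function of the multiples of $B$.

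We denote by $\|\cdot\|$, $\|\cdot\|_2$ and $\|\cdot\|_1$ the operator, Hilbert--Schmidt and trace norms, and we use freely the inequalities
\[
\|VW\|_2\le\|V\|\|W\|_2,\qquad \|W\|_2^2\le\operatorname{rank}(W)\|W\|^2,\qquad |\operatorname{tr}(W^*VW)|\le\|V\|_1\|W\|^2.
\]
The notation $V\succeq W$ means that $V-W$ is positive semidefinite on finitely supported vectors. Implied constants are absolute unless otherwise indicated, as are the positive constants $C$ and $c$, which may change from line to line.

Let $\omega(n)$ be the number of prime factors of $n$, and for $d\neq0$ let $\tau^*(d)=\#\{b\ge1\mid b^2\text{ divides }d\}$, so that $\sum_{d\le x}\tau^*(d)\ll x$. Put $\Gamma_\R(s)=\pi^{-s/2}\Gamma(s/2)$ and $\xi(s)=\frac12s(s-1)\Gamma_\R(s)\zeta(s)$. Recall that $\xi$ is the Mellin transform of a positive continuous function decaying rapidly at $0$ and $\infty$ \cite[\S10.1]{Ti}.

\subsection{A positive semidefinite kernel}

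For $n,n'\in\Oc$ we always write $\delta=(n,n')$ and $\ell=nn'/\delta^2$.

\begin{definition}[\cite{JLT}]
For $d\in\Z$, let $F_d$ be the matrix on $\Oc\times\Oc$ with entries
\[
F_d(n,n')=\sym d\ell\prod_{p\mid\delta}\bigl(\one_{p\nmid d}+p\,\one_{p^2\mid d}\bigr).
\]
\end{definition}

Note that $F_0(n,n')=n\one_{n=n'}$, and that $F_d(n,n')=\sym dn\sym d{n'}$ if $d$ is square-free.

\begin{lemma}\label{lem:F}
$\mathrm{(a)}$ We have $F_d\succeq0$, and $\sum_{n\le N}F_d(n,n)\le N\tau^*(d)$ for $d\ne0$.

$\mathrm{(b)}$ Let $a\in\Oc$. Then $F_{a^2d}(n,n')=qF_d(n/q,n'/q)$ if $(n,a)=(n',a)=q$, and $F_{a^2d}(n,n')=0$ if $(n,a)\neq(n',a)$.

$\mathrm{(c)}$ If $nn'\equiv1\bmod4$, then $\sum_{d\bmod nn'}F_d(n,n')e^{2\pi ihd/nn'}=\sqrt{nn'}\,F_h(n,n')$.
\end{lemma}

\begin{proof}
The number $F_d(n,n')$ is the product over odd primes $p$ of the entry in position $(v_p(n),v_p(n'))$ of
\[
F_{d,p}=\begin{pmatrix}1&\sym dp\\ \sym dp&\one_{p\nmid d}+p\one_{p^2\mid d}\end{pmatrix}.
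\]
These matrices are positive semidefinite, hence so is $F_d$ by Schur's product theorem. The trace bound follows from $F_d(n,n)\le\sum_{b\mid n,\,b^2\mid d}b$. Part (b) holds because $F_{a^2d,p}$ equals $\operatorname{diag}(1,p)$ for $p\mid a$ and $F_{d,p}$ otherwise.

For (c) we use the Chinese remainder theorem. The character $\sym\cdot\ell$ is even and primitive, with Gauss sum $\sqrt\ell$, and $\sym{\delta^2}\ell=1$. The factor at $p\mid\delta$ is the function $1-\one_{p\mid d}+p\one_{p^2\mid d}$ on $\Z/p^2\Z$. It is invariant under units, and the unitary Fourier transform fixes its middle term and interchanges the other two.
\end{proof}

\begin{lemma}[{\cite[\S\S2--3]{JLT}}]\label{lem:JLT}
There are a constant $c_0>0$, a continuous function $\rho>0$ on $(0,\infty)$, and matrices $K_Y$ on $\Oc\times\Oc$ with entries continuous in $Y>0$, such that
\begin{equation}\label{eq:Kpos}
K_Y\succeq\sum_{m\in\Oc}\rho(m/Y)F_m
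\end{equation}
and, whenever $n\equiv n'\bmod4$,
\begin{equation}\label{eq:Kid}
K_Y(n,n')+\frac Y{\sqrt{nn'}}K_{nn'/Y}(n,n')=c_0(Y+n)\one_{n=n'}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\theta(s)=\Gamma(\frac{1+s}2)\xi(1+2s)$ and $\Theta(s)=(s-\frac12)\theta(s)\theta(1-s)$. In the strip $-1<\Re s<2$ the function $\Theta$ is holomorphic, decays exponentially, and satisfies $\Theta(1-s)=-\Theta(s)$. With $\chi=\sym\cdot\ell$, set
\[
\mathcal F(s)=\sum_{d\ge1}\frac{F_d(n,n')}{d^s}=L(s,\chi)\prod_{p\mid\delta}\bigl(1-\chi(p)p^{-s}+p^{1-2s}\bigr),
\]
\[
K_Y(n,n')=\frac1{2\pi i}\int_{(3/2)}\Gamma_\R(s)\mathcal F(s)\Theta(s)Y^s\,ds.
\]
If $n\equiv n'\bmod 4$, then $(nn')^{s/2}\Gamma_\R(s)\mathcal F(s)$ is invariant under $s\mapsto1-s$. Move the contour to $\Re s=-1/2$. Poles occur only for $n=n'$, at $s=1$ and $s=0$, with residues $\Theta(1)Y$ and $\Theta(1)n$. This gives \eqref{eq:Kid} with $c_0=\Theta(1)$.

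For square-free $m$, the series $\sum_bF_{mb^2}b^{-2s}$ is an entrywise Euler product. With $x=p^{-2s}$, its factor at an odd prime $p$ is
\[
F_{m,p}+\frac x{1-x}\operatorname{diag}(1,p)=\frac{1-x/p}{1-x}\Bigl(F_{m,p}+\frac x{1-x/p}\,F'_{m,p}\Bigr),
\]
where $F'_{m,p}=\operatorname{diag}(1,p)-(1-\frac1p)F_{m,p}$. At $p=2$ only the upper left entries occur. The matrix $F'_{m,p}$ has upper left entry $1/p$ and determinant at least $1/p$, so it is positive definite. Hence
\[
\mathcal F(s)=\frac{\zeta(2s)}{\zeta(2s+1)}\sum_{m\text{ square-free}}\ \sum_{b\ge1}\frac{F^{(b)}_m(n,n')}{(mb^2)^s},\qquad F_m^{(b)}\succeq0,\quad F_m^{(1)}=F_m.
\]
It follows that $K_Y=\sum_{m,b}\rho(mb^2/Y)F_m^{(b)}$, where by the duplication formula $\rho$ has Mellin transform
\[
\Gamma_\R(s)\Theta(s)\frac{\zeta(2s)}{\zeta(2s+1)}=2(2\sqrt\pi)^{-s}\,\Gamma(\tfrac32+s)\Gamma(1-\tfrac s2)\xi(2s)\xi(3-2s).
\]
Thus $\rho$ is a multiplicative convolution of positive functions, and \eqref{eq:Kpos} follows.
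\end{proof}

\section{Analytic properties of the Jacobi matrix}

In this section we bound smoothed pieces of the Jacobi matrix in operator norm. We then show that a tall block has orthogonal columns, up to an error of small trace norm.

\subsection{Bounds in operator norm}

\begin{definition}
For real $g\in C_c^\infty(\R)$, let $U[g]$ be the matrix on $\Oc\times\Oc$ with entries
\[
U[g](m,n)=\sym mn\frac{g(\log(m/n))}{\sqrt m},
\]
and let $T[g]$ be its $\Sc\times\Sc$ block.
\end{definition}

The next bound extends the dyadic inequality of \cite{JLT}. It will be essential that the length of the support of $g$ does not enter.

\begin{proposition}\label{prop:norm}
For $A,B\in\Oc$ we have
\[
\|P_AU[g]P_B\|^2\ll\int_\R\Bigl(\frac1A+\frac{e^{-y}}B\Bigr)\bigl(g(y)^2+g'(y)^2\bigr)\,dy.
\]
\end{proposition}

\begin{proof}
Assume first that $A=B=1$. It is enough to consider a finitely supported vector $x$ lying in one class modulo $4$. Multiply \eqref{eq:Kid} by $Y^{-1}x_n\overline{x_{n'}}\,g(\log\frac Yn)g(\log\frac Y{n'})$, sum over $n,n'$, and integrate against $dY/Y$. After the substitution $Y\mapsto nn'/Y$, the second term becomes
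\[
\int_0^\infty\sum_{n,n'}\frac{x_n\,g(\log\frac nY)}{\sqrt n}\,\frac{\overline{x_{n'}}\,g(\log\frac{n'}Y)}{\sqrt{n'}}\,K_Y(n,n')\,\frac{dY}Y\ge0.
\]
We discard it and apply \eqref{eq:Kpos} to the first term. With $S_m(y)=\sum_nx_n\sym mng(y-\log n)$, this yields
\[
\sum_{m\in\Oc}\frac1m\int_{|y-\log m|\le1}|S_m(y)|^2dy\ll\|x\|^2\int_\R(1+e^{-y})g(y)^2dy.
\]
The same holds for $S_m'$ with $g'$ in place of $g$. The claim now follows from Sobolev's inequality $|S_m(\log m)|^2\ll\int_{|y-\log m|\le1}(|S_m|^2+|S_m'|^2)\,dy$.

In general, write $m=Am_1$ and $n=Bn_1$. By multiplicativity, $P_AU[g]P_B$ becomes $A^{-1/2}U[g(\cdot+\log\frac AB)]$, multiplied on both sides by diagonal matrices of norm at most $1$. We conclude by the first case.
\end{proof}

\begin{corollary}\label{cor:upper}
Every singular value of $J_M$ satisfies $\sigma_r^2\ll M\log(3M/r)$.
\end{corollary}

\begin{proof}
Replacing the rows and columns of index at most $r/3$ by zero changes $J_M$ by a matrix of rank less than $r$. On the remaining entries, $|\log(m/n)|\le L:=\log(3M/r)$. Choose $g$ supported in $[-1,L+1]$, with $g,g'\ll1$ and $g(y)+g(-y)=1$ on $[-L,L]$. By Proposition~\ref{prop:norm}, the matrix $\sym mng(\log\frac mn)$ with $m,n\le M$ has squared norm $O(ML)$. The same holds for $\sym mng(\log\frac nm)$, by transposition and reciprocity on each pair of classes modulo $4$.
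\end{proof}

\subsection{Orthogonality in trace norm}

Let $D$ be the diagonal matrix with entries $D(n)=\pi^{-2}\prod_{p\mid n}(1+1/p)^{-1}$.

\begin{proposition}\label{prop:orth}
Let $\phi\in C_c^\infty((0,\infty))$ and $Y\ge N\ge1$. As matrices indexed by $\Sc\cap[1,N]$,
\[
\sum_{m\in\Sc}\phi(m/Y)F_m=\widehat\phi(0)\,YD+\mathcal R,\qquad\|\mathcal R\|_1\ll_\phi NY(N/Y)^{1/3}.
\]
\end{proposition}

\begin{proof}
As in \cite{So}, we remove the square-free condition and then apply Poisson summation. The left-hand side is
\[
\sum_{a\text{ odd}}\mu(a)\sum_{d\equiv1\bmod8}\phi(a^2d/Y)F_{a^2d}.
\]
By Lemma~\ref{lem:F}(b), the term indexed by $a$ is block diagonal, with a block $(n,a)=(n',a)=q$ for each $q\mid a$. By Lemma~\ref{lem:F}(a), its trace norm is $O_\phi(\tau(a)NY/a^2)$. Hence the terms with $a>a_0:=\sqrt{Y/N}$ contribute $O_\phi(NY\log(2a_0)/a_0)$.

Let $a\le a_0$. Since $nn'/q^2\equiv\ell\equiv1\bmod8$, Poisson summation and Lemma~\ref{lem:F}(c) show that the entries of the block indexed by $q$ are
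\[
\frac{\mu(a)q^2Y}{8a^2\sqrt{nn'}}\sum_{h\in\Z}e^{2\pi ih/8}\,F_h\Bigl(\frac nq,\frac{n'}q\Bigr)\,\widehat\phi\Bigl(\frac{hq^2Y}{8a^2nn'}\Bigr).
\]
The frequency $h=0$ gives the diagonal matrix $\widehat\phi(0)Y\mu(a)(n,a)/(8a^2)$. Its sum over all odd $a$ is $\widehat\phi(0)YD$, and the part with $a>a_0$ again has trace norm $O_\phi(NY\log(2a_0)/a_0)$.

For $h\ne0$ we separate $n$ and $n'$ by writing $\widehat\phi(\pm x)$, for $x>0$, as an absolutely convergent inverse Mellin transform on the line $\Re s=\sigma$, where $\sigma\in\{\frac12,2\}$. Put $h_0=a^2N^2/(q^2Y)$. By Lemma~\ref{lem:F}(a), the frequency $h$ has trace norm $O_\phi\bigl(qYa^{-2}\tau^*(h)(h_0/|h|)^\sigma\bigr)$. Take $\sigma=\frac12$ for $|h|\le h_0$ and $\sigma=2$ otherwise. The sum over $h\neq0$ is then $O_\phi(N^2/q)$, and summing over $q\mid a$ and $a\le a_0$ gives $O_\phi(a_0N^2)$. All these errors are admissible.
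\end{proof}

\section{An anticommutation relation}

We now compare $T[f]T[g]$ with $T[g]T[f]$. Throughout this section $f,g\in C_c^\infty((0,\infty))$ are real. Let $\psi$ be one of the four primitive characters of conductor $q\in\{1,4,8\}$. For $u\in\R$, let $G_{f,g}(u)=G^\psi_{f,g}(u)$ be the $\Sc\times\Sc$ block of
\[
U[f(\cdot-u)]\,\psi\,U[g(\cdot+u)].
\]
By orthogonality of characters,
\begin{equation}\label{eq:TT}
T[f]T[g]=\frac14\sum_\psi G^\psi_{f,g}(0).
\end{equation}

\subsection{The functional equation in matrix form}

\begin{lemma}\label{lem:FE}
Fix $\psi$ and $z\ge3$. There are a function $\kappa(u)\ll e^{-|u|}$ with integral $1$, functions $x_t,y_t$ on $\Sc$, and finitely supported real measures $\nu_t$ such that, entry by entry,
\begin{equation}\label{eq:FE}
\sum_t x_t\Bigl(\int_\R\bigl(G_{f,g}(u)+G_{g,f}(u)\bigr)\,d(\kappa*\nu_t)(u)\Bigr)y_t=0.
\end{equation}
Each index $t$ has a type $(a,b,d)$ with $R=abd\in\Oc$, and at most $4^{\omega(R)}$ indices have a given type. The only index with $R=1$ has $x_t=y_t=1$ and $\nu_t$ the unit mass at $0$. Moreover, with $A=ad$ and $B=bd$:
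\begin{enumerate}
\item[(i)] $|x_t|\le P_A$ and $|y_t|\le P_B$;
\item[(ii)] $\int d|\nu_t|\le C^{\omega(R)}/(ab)$ and $\int e^{u/2}\,d|\nu_t|(u)\le2^zC^{\omega(R)}d$;
\item[(iii)] $\max(1,16^{-z}R^2)\le e^u\le R^3$ on the support of $\nu_t$;
\item[(iv)] $\nu_t$ has total mass $0$ if $1<R\le z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $n,n'\in\Sc$ and put
\[
v(y)=f(\log n'-y)g(y-\log n)+g(\log n'-y)f(y-\log n).
\]
If $n=n'$ then $v=0$, and every term of \eqref{eq:FE} has entry $0$. Assume $n\ne n'$, so that $\chi=\sym\cdot\ell\psi$ is a nontrivial primitive real character of conductor $q\ell$, with the same parity $\mathfrak a\in\{0,1\}$ as $\psi$. Write $s=\frac12+w$ and $\widetilde v(w)=\int v(y)e^{wy}dy$. The $(n',n)$ entry of $G_{f,g}(u)+G_{g,f}(u)$ is
\begin{equation}\label{eq:entry}
\frac1{2\pi i\sqrt{n'}}\int_{\Re w=3/4}L^\flat(s)\,\widetilde v(w)e^{-wu}\,dw,\qquad L^\flat(s)=\prod_{p\nmid2nn'}\bigl(1+\chi(p)p^{-s}\bigr).
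\end{equation}
Since $v(\log(nn')-y)=v(y)$, the function $(nn')^{-w/2}\widetilde v(w)$ is even.

Comparing Euler factors gives
\[
L(s,\chi)\prod_{p\mid\delta}\bigl(1-\chi(p)p^{-s}+p^{1-2s}\bigr)=\zeta(2s)E(s)L^\flat(s)\prod_{p>2}\Mc_p(w).
\]
Here $E(s)=1+2^{-s}$ if $q=1$ and $E(s)=1-2^{-2s}$ otherwise. With $\alpha=\one_{p\mid n'}$ and $\beta=\one_{p\mid n}$, the remaining factors are
\begin{equation}\label{eq:large}
\Mc_p(w)=1-\frac{\alpha+\beta}p\,p^{-2w}+\alpha\beta\Bigl(\bigl(1+\tfrac1p\bigr)p^{-2w}+\frac{\chi(p)}{\sqrt p}\,p^{-3w}\Bigr).
\end{equation}
We have $\Mc_p(0)\ge2/3$, so for certain bounded constants $c_j,c_j'$ depending only on $p$,
\begin{equation}\label{eq:small}
\frac{\Mc_p(w)}{\Mc_p(0)}=1-\frac{\alpha+\beta}{p-1}\,(p^{-2w}-1)+\alpha\beta\sum_{j=2,3}\bigl(c_j+c_j'\chi(p)\bigr)(p^{-jw}-1).
\end{equation}
Let $\Mc(w)$ be the product of \eqref{eq:small} over odd $p\le z$ and of \eqref{eq:large} over $p>z$. Let $\gamma(w)$ be the constant multiple of
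\[
w\,s(1-s)\,q^{s/2}\,\Gamma_\R(s+\mathfrak a)\zeta(2s)E(s)
\]
for which $\gamma(0)=1$. It is holomorphic and decays exponentially in $|\Re w|\le1$. Hence $\gamma(w)=\int\kappa(u)e^{-wu}du$ for $|\Re w|<1$, with $\kappa$ as in the statement.

By the functional equation of $L(s,\chi)$, the function $(nn')^{w/2}\gamma(w)\Mc(w)L^\flat(s)$ is entire and odd. So $\gamma\Mc L^\flat\widetilde v$ is entire and odd, and moving the contour to the imaginary axis shows that
\begin{equation}\label{eq:zero}
\int_{\Re w=3/4}\gamma(w)\Mc(w)L^\flat(s)\widetilde v(w)\,dw=0.
\end{equation}

When $\alpha\beta=1$ we have $\chi(p)=\psi(p)\sym p{n'/p}\sym p{n/p}$, which is a function of $n'$ times a function of $n$. Multiplying out the local factors therefore gives
\[
\Mc(w)=\sum_tx_t(n')y_t(n)\int e^{-wu}d\nu_t(u),
\]
with all numerical coefficients placed in $\nu_t$. The integers $a$, $b$ and $d$ are the products of the primes at which a term with $\alpha$ alone, $\beta$ alone, or $\alpha\beta$ was chosen. Properties (i)--(iv) are read off from \eqref{eq:large} and \eqref{eq:small}, using $\prod_{p\le z}p\le4^z$. Finally, \eqref{eq:entry} and \eqref{eq:zero} give \eqref{eq:FE}.
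\end{proof}

\subsection{The size of the anticommutator}

Let $H\ge100$ and $X\ge1$ be parameters.

\begin{definition}
We call $g$ \emph{flat} if it is supported in $[H^6,\infty)$ and $\|g^{(j)}\|_{L^2}\le2H^{-j}$ for $j=0,1,2$.

A matrix $W$ with rows indexed by $\Sc$ and at most $X$ columns is \emph{regular} if, for some $0\le L\le H^7$, its rows of index greater than $Xe^{3L/2}$ vanish and
\[
\|P_BW\|^2\le B^{-1}+e^{-L}\qquad(B\in\Oc).
\]
\end{definition}

\begin{proposition}\label{prop:anti}
If $f,g$ are flat and $W$ is regular, then
\[
\bigl\|\bigl(T[f]T[g]+T[g]T[f]\bigr)W\bigr\|_2\ll\frac{\sqrt X}H.
\]
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:FE} with $z=H^5$. Let $\kappa_t=\kappa*\nu_t$ if $R>1$, and let $\kappa_t$ be $\kappa$ minus the unit mass at $0$ if $R=1$. By \eqref{eq:TT}, \eqref{eq:FE} and the symmetry between $f$ and $g$, it is enough to prove for each $\psi$ that
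\[
\Bigl\|\sum_tE_t\Bigr\|_2\ll\frac{\sqrt X}H,\qquad E_t=x_t\Bigl(\int G_{f,g}(u)\,d\kappa_t(u)\Bigr)y_tW.
\]
Only finitely many of the $E_t$ are nonzero.

We begin with three estimates, valid for all $u\in\R$ and $A'\in\Oc$:
\begin{align}
\|P_{A'}U[f(\cdot-u)]\|^2&\ll1/A'+e^{-u-H^6},\label{eq:row}\\
\|U[g(\cdot+u)]y_tW\|_2^2&\ll X\bigl(B^{-1/2}+e^{u-H^6}B^{-2}\bigr),\label{eq:col1}\\
\|U[g(\cdot+u)]y_tW\|_2^2&\ll Xe^{3L/2}/B.\label{eq:col2}
\end{align}
The first is Proposition~\ref{prop:norm}. By Sobolev's inequality each column of $U[g(\cdot+u)]$ has norm $O(1)$, and at most $Xe^{3L/2}/B$ columns are relevant. So the left-hand side of \eqref{eq:col2} is $O(Xe^{3L/2}B^{-1}\|P_BW\|^2)$. This proves \eqref{eq:col2}, and also \eqref{eq:col1} for $B>e^L$. For $B\le e^L$ we have $\|P_BW\|_2^2\le2X/B$, and \eqref{eq:col1} follows from the bound $\|U[g(\cdot+u)]P_B\|^2\ll1+e^{u-H^6}/B$ of Proposition~\ref{prop:norm}.

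Let $R_0$ be a power of $2$. We claim that if $R_0\le R<2R_0$ and $A'\le4R_0^2$, then
\begin{equation}\label{eq:claim}
\|P_{A'}E_t\|_2\ll\sqrt{\frac X{A'}}\,\frac{C^{\omega(R)}}b\,\Delta(R_0),\qquad
\Delta(R_0)=\begin{cases}H^{-1}R_0^{-1/4}\log(2R_0)&\text{if }2R_0\le z,\\ R_0^{-1/4}+e^{-H^6/3}\,\one_{R_0\le e^{3L}}&\text{if }2R_0>z.\end{cases}
\end{equation}
Write $u=u_0+u_1$, where $u_0$ is the variable of $\kappa$ and $u_1$ lies in the support of $\nu_t$.

\textbf{Assume $2R_0>z$.} By (iii) we have $e^{-u_1-H^6}\le R_0^{-2}$, so \eqref{eq:row} is $O((1+e^{-u_0})/A')$. If $R_0\le e^{3L}$, then \eqref{eq:col1} and (ii) give
\[
\int\|U[g(\cdot+u)]y_tW\|_2\,d|\nu_t|(u_1)\ll\sqrt{X(1+e^{u_0})}\;C^{\omega(R)}\Bigl(\frac{B^{-1/4}}{ab}+\frac{2^ze^{-H^6/2}}b\Bigr),
\]
and $B^{-1/4}/a\le R^{-1/4}$. If $R_0>e^{3L}$, we use \eqref{eq:col2} instead, together with $e^{3L/4}B^{-1/2}/a\le R^{-1/4}$. In both cases the product of the bounds for the two factors grows at most like $e^{|u_0|/2}$, which is integrable against $|\kappa|$. This proves \eqref{eq:claim}.

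\textbf{Assume $2R_0\le z$.} Then $\kappa_t$ has total mass $0$, so we may replace $G_{f,g}(u)$ by
\[
G_{f,g}(u)-G_{f,g}(0)=\int_0^u\bigl(G_{f,g'}(u')-G_{f',g}(u')\bigr)\,du'.
\]
The estimates \eqref{eq:row} and \eqref{eq:col1} use only the support condition and one derivative, so they apply to $Hf'$ and $Hg'$. In the range of integration, $\min(0,u_0)\le u'\le\max(0,u_0)+3\log z$. As $A'\le z^2$, the two estimates become $O((1+e^{-u_0})/A')$ and $O(X(1+e^{u_0})B^{-1/2})$. The range has length at most $|u_0|+3\log R$, and \eqref{eq:claim} follows from (ii) as before.

Now let $t_1,t_2$ be two indices with $R_0\le R_1,R_2<2R_0$. By (i), only rows divisible by $[A_1,A_2]\le4R_0^2$ contribute to the Hilbert--Schmidt inner product of $E_{t_1}$ and $E_{t_2}$. So \eqref{eq:claim} gives
\[
\Bigl\|\sum_{R_0\le R<2R_0}E_t\Bigr\|_2^2\ll X\Delta(R_0)^2\sum_{t_1,t_2}\frac{C^{\omega(R_1)+\omega(R_2)}}{b_1b_2[A_1,A_2]}.
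\]
Every prime dividing $R_1R_2$ divides the denominator. Hence the last sum is at most $\prod_{p<2R_0}(1+C/p)\ll(\log2R_0)^C$. Taking square roots and summing over $R_0$, we obtain
\[
\Bigl\|\sum_tE_t\Bigr\|_2\ll\sqrt X\bigl(H^{-1}+z^{-1/5}+(L+1)^Ce^{-H^6/3}\bigr)\ll\frac{\sqrt X}H.\qedhere
\]
\end{proof}

\section{Singular values of the Jacobi matrix}

We first construct products of the matrices $T[g]$ and show that they are not too small. We then reorder their factors to prove the main theorem.

\subsection{Construction of the products}

Let $k\ge1$ and $H=C_1^k$, where $C_1$ is a large absolute constant. It is chosen after the other constants in this subsection and in the estimates of the next, none of which depend on it. For $0\le j\le k+1$ put
\[
H_j=100^jH,\qquad L_j=100^jH^6.
\]
Fix a smooth function $\eta$ with $\one_{[-1,1]}\le\eta\le\one_{[-2,2]}$ and $|\eta'|,|\eta''|\le10$. For $1\le j\le k$ set
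\[
g_j(y)=H_j^{-1/2}\,\eta\Bigl(\frac{y-L_j}{H_j}\Bigr),\qquad T_j=T[g_j].
\]
The functions $g_j$ are flat and have disjoint supports. By Proposition~\ref{prop:norm},
\begin{equation}\label{eq:Tj}
\|P_BT_j\|^2\ll B^{-1}+e^{-0.9L_j}.
\end{equation}

Let $X$ exceed a large absolute constant. Let $W_\emptyset$ be the matrix whose columns are the standard basis vectors indexed by $\Sc\cap(X/2,X]$. For $I=\{i_1<\dots<i_e\}\subseteq\{1,\dots,k\}$ define
\[
W_I=T_{i_e}\cdots T_{i_1}W_\emptyset,\qquad a_I=\|W_I\|_2^2,\qquad N_I=X\exp\Bigl(\sum_{i\in I}L_i\Bigr).
\]
Put $\max\emptyset=0$. If $i=\max I$, the nonzero rows $n$ of $W_I$ satisfy
\begin{equation}\label{eq:supp}
|\log(n/N_I)|\le3H_i,\qquad n\le Xe^{1.1L_i}.
\end{equation}
Together with \eqref{eq:Tj}, this shows that $C^{-k}W_I$ is regular, with $L=0.9L_i$ if $I\ne\emptyset$ and $L=0$ otherwise. Finally, let
\[
Q_I(Y)=\frac1Y\sum_{\substack{m\in\Sc\\Y/2<m\le Y}}\sum_l\Bigl|\sum_{n\in\Sc}\sym mnW_I(n,l)\Bigr|^2.
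\]

\begin{lemma}\label{lem:chain}
Let $\max I<j\le k+1$. Then $Q_I(Y)\asymp a_I$ for $Y\ge Xe^{L_j/2}$. If $j\le k$, then also $a_{I\cup\{j\}}\asymp a_I$. In particular $a_I\ge c^kX$.
\end{lemma}

\begin{proof}
Put $d_I=\|D^{1/2}W_I\|_2^2\le a_I$, and let $\mathcal E$ denote a quantity of the form $C^kXe^{-H}$. Apply Proposition~\ref{prop:orth} with $N=Xe^{0.011L_j}$, taking for $\phi$ a fixed minorant or majorant of $\one_{(1/2,1]}$. Since $N(N/Y)^{1/3}\le Xe^{-L_j/7}$ and $\|W_I\|\le C^k$, we get
\begin{equation}\label{eq:Q}
c\,d_I-\mathcal E\le Q_I(Y)\le C\,d_I+\mathcal E.
\end{equation}

Let $j\le k$ and $I'=I\cup\{j\}$. By \eqref{eq:Tj}, $a_{I'}\ll a_I$. Suppose $|\log(m/N_I)-L_j|\le H_j/2$. Then $g_j(\log(m/n))=H_j^{-1/2}$ for every nonzero row $n$ of $W_I$, by \eqref{eq:supp}. This range of $m$ contains $\gg H_j$ disjoint dyadic intervals, so \eqref{eq:Q} gives
\begin{equation}\label{eq:step1}
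a_{I'}\ge c_2d_I-\mathcal E.
\end{equation}

Next, $D^{-1}=\pi^2\sum_{B\in\Oc}P_B/B$. Let $L=0.9L_j$. For $B\le e^L$, \eqref{eq:Tj} gives
\[
\|P_BW_{I'}\|_2^2\le\min(a_{I'},Ca_I/B)\ll(a_Ia_{I'}/B)^{1/2}.
\]
For $B>e^L$, counting nonzero rows gives $\|P_BW_{I'}\|_2^2\le C^kXe^{L/2}/B$. Summing over $B$ and applying Cauchy--Schwarz, we obtain
\begin{equation}\label{eq:step2}
a_{I'}^2\le d_{I'}\|D^{-1/2}W_{I'}\|_2^2\le d_{I'}\bigl(C_2\sqrt{a_Ia_{I'}}+\mathcal E\bigr).
\end{equation}

We have $d_\emptyset\gg a_\emptyset\gg X$, because $\sum_{n\le X}D(n)^{-1}\ll X$. Fix a small absolute constant $\beta>0$ with $\beta\le c_2/(8C_2^2)$ and $d_\emptyset\ge\beta a_\emptyset$. We show by induction on $|I|$ that
\[
d_I\ge\beta a_I,\qquad a_I\ge(c_2\beta/2)^{|I|}a_\emptyset.
\]
If $C_1$ is large, the second inequality allows us to absorb the terms $\mathcal E$. Then \eqref{eq:step1} gives $a_{I'}\ge(c_2\beta/2)a_I$, and \eqref{eq:step2} gives
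\[
\frac{d_{I'}}{a_{I'}}\ge\frac1{2C_2}\Bigl(\frac{c_2\beta}2\Bigr)^{1/2}\ge\beta.
\]
This completes the induction, and the lemma follows from \eqref{eq:Q}.
\end{proof}

The lemma controls the effect of deleting the last factor of a product. By passing to a suitable subproduct, we can delete any factor.

\begin{lemma}\label{lem:subset}
There is a set $I\subseteq\{1,\dots,k\}$ with $|I|\gg k$ such that $a_{I\setminus\{i\}}\ll a_I$ for every $i\in I$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:chain}, there are constants $c_3\le1\le C_3$ with $c_3\le a_{I\cup\{j\}}/a_I\le C_3$ for $j>\max I$. Choose $I$ maximizing $(2/c_3)^{|I|}a_I$. Then $a_{I\setminus\{i\}}\le(2/c_3)a_I$. Comparison with the full set gives
\[
(2C_3/c_3)^{|I|}a_\emptyset\ge(2/c_3)^{|I|}a_I\ge(2/c_3)^ka_{\{1,\dots,k\}}\ge2^ka_\emptyset,
\]
so $|I|\gg k$.
\end{proof}

\subsection{The lower bound}

\begin{theorem}\label{thm:main}
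There is an absolute constant $c>0$ such that, for $1\le r\le cM$, the $r$-th largest singular value of $J_M$ satisfies
\[
M\log\log(M/r)\ll\sigma_r^2\ll M\log(M/r).
\]
The lower bound already holds for the submatrix $\Jc$ with rows in $\Sc\cap(M/2,M]$ and columns in $\Sc\cap[1,M]$.
\end{theorem}

\begin{proof}
The upper bound is Corollary~\ref{cor:upper}. Since $\sigma_r\ge\sigma_r(\Jc)$, it remains to treat $\Jc$.

Let $k$ be the largest integer with $2L_{k+1}\le\log(M/r)$, where $L_{k+1}=100^{k+1}C_1^{6k}$. Once $C_1$ is fixed and $c$ is small enough, we have $k\ge1$ and $k\gg\log\log(M/r)$. Set
\[
X=Me^{-L_{k+1}}\ge re^{L_{k+1}},
\]
and choose $I$ as in Lemma~\ref{lem:subset}. We add one more factor, which brings the rows to size $M$:
\[
g_*(y)=H_{k+1}^{-1/2}\,\eta\Bigl(\frac{y-\log(M/N_I)}{H_{k+1}}\Bigr),\qquad T_*=T[g_*].
\]
The function $g_*$ is flat, since $\log(M/N_I)\ge0.98L_{k+1}$.

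Put $Z=\Jc W_I$. By \eqref{eq:supp}, only the interval where $\eta=1$ is relevant for rows $M/2<m\le M$, so
\begin{equation}\label{eq:Z}
Z(m,l)=\sqrt{H_{k+1}m}\;(T_*W_I)(m,l).
\end{equation}
From this and Lemma~\ref{lem:chain},
\begin{equation}\label{eq:Znorm}
\|Z\|^2\le C^kHM,\qquad\|Z\|_2^2=MQ_I(M)\gg Ma_I.
\end{equation}

Fix $i\in I$, and move the factor $T_i$ to the left of the product $T_*W_I$ one step at a time. At each step, the matrix to the right of the two factors being exchanged is $W_{I'}$ for some $I'\subseteq I\setminus\{i\}$, and the factors to their left have norm $O(1)$. Hence Proposition~\ref{prop:anti} gives, for a suitable sign $\epsilon_i$,
\begin{equation}\label{eq:move}
\bigl\|T_*W_I-\epsilon_iT_iT_*W_{I\setminus\{i\}}\bigr\|_2\le C^k\sqrt X/H.
\end{equation}
On the rows $M/2<m\le M$ we may replace the weight $g_i(\log\frac mn)$ in $T_i$ by $g_i(\log\frac Mn)$. Indeed, the difference is $\int_0^{\log(M/m)}g_i'(\log\frac mn+u)\,du$, so the matrix changes in norm by at most
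\[
\int_0^{\log2}\|T[g_i'(\cdot+u)]\|\,du\ll1/H.
\]
Define
\[
V_i(n,l)=\epsilon_i\sqrt{H_{k+1}}\;g_i\bigl(\log\tfrac Mn\bigr)\,(T_*W_{I\setminus\{i\}})(n,l).
\]
Then \eqref{eq:Z} and \eqref{eq:move} imply
\begin{equation}\label{eq:rep}
\|Z-\Jc V_i\|_2\le C^k\sqrt{MX/H}.
\end{equation}

The nonzero rows of $V_i$ satisfy $|\log(M/n)-L_i|\le2H_i$. For these rows, \eqref{eq:supp} shows once more that the weight $g_*$ is constant, so that
\[
V_i(n,l)=\epsilon_i\,\frac{g_i(\log\frac Mn)}{\sqrt n}\sum_{n'\in\Sc}\sym n{n'}W_{I\setminus\{i\}}(n',l).
\]
They are covered by $O(H_i)$ dyadic intervals, all lying above $Xe^{L_{k+1}/2}$, and $g_i^2\le1/H_i$. Lemmas~\ref{lem:chain} and~\ref{lem:subset} therefore give $\|V_i\|_2^2\ll a_{I\setminus\{i\}}\ll a_I$.

The matrices $V_i$ are supported on disjoint sets of rows. Their average $V=|I|^{-1}\sum_{i\in I}V_i$ thus satisfies $\|V\|_2^2\ll a_I/k$, and it also satisfies \eqref{eq:rep}. Let $\Pi$ be the orthogonal projection onto the first $r-1$ left singular vectors of $\Jc$. Then
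\begin{align*}
\|Z\|_2&\le\|\Pi Z\|_2+\|(1-\Pi)\Jc V\|_2+\|Z-\Jc V\|_2\\
&\le\sqrt r\,\|Z\|+\sigma_r(\Jc)\|V\|_2+C^k\sqrt{MX/H}.
\end{align*}
Recall \eqref{eq:Znorm}, and that $r\le Xe^{-L_{k+1}}$ and $a_I\ge c^kX$. If $C_1$ is large enough, the first and last terms on the right sum to at most $\frac12\|Z\|_2$. We conclude that
\[
\sigma_r(\Jc)^2\ge\frac{\|Z\|_2^2}{4\|V\|_2^2}\gg kM\gg M\log\log(M/r).\qedhere
\]
\end{proof}

\subsection{Limiting distributions}

\begin{corollary}\label{cor:limit}
$\mathrm{(a)}$ The measures $\mm_M$ are tight, and each of their limit points $\mm$ as $M\to\infty$ satisfies
\[
\exp\bigl(-e^{C\lambda^2}\bigr)\le\mm\bigl([\lambda,\infty)\bigr)\le Ce^{-c\lambda^2}\qquad(\lambda\ge1).
\]

$\mathrm{(b)}$ Let $\lambda\ge1$ and let $M$ be large in terms of $\lambda$. Every subspace on which $\|J_Mx\|^2\le\lambda^2M\|x\|^2$ has codimension at least $M\exp(-e^{C\lambda^2})$.
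\end{corollary}

\begin{proof}
By Corollary~\ref{cor:upper}, at most $3Me^{-c\lambda^2}$ singular values are at least $\lambda\sqrt M/2$. By Theorem~\ref{thm:main}, at least $M\exp(-e^{C\lambda^2})$ of them exceed $\lambda\sqrt M$ when $M$ is large. As $J_M$ has $\asymp M$ singular values, (a) follows from the portmanteau theorem. Part (b) follows from the min-max principle.
\end{proof}

\begin{remark}
Singular values do not decrease when rows or columns are added, so the lower bound passes to every matrix containing $\Jc$. In particular, every limiting distribution has unbounded support for the rectangular matrices with $m\le M$, $n\le N$ and $M\asymp N$. The same is true for the eigenvalues of the symmetric matrix indexed by the square-free $m,n\equiv1\bmod4$ up to $M$, which therefore does not follow the semicircle law.
\end{remark}

\end{document}
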